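\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\F}{\mathfrak F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\sl #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{Covariant Superselection Theory for Subsystems of Free Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three or more spacetime dimensions, every regular factorial representation of a free Bose field that is Poincar\'e covariant with positive energy is a multiple of the Fock representation, displaced by an invariant classical field. For the fixed--point net of any system of free or generalized free Bose and Fermi fields under a compact gauge group, every locally normal, factorial, covariant representation of positive energy that approaches the vacuum at spacelike infinity is a multiple of a sector occurring in Fock space. No selection criterion and no assumption on statistics is needed. The proofs rest on a theorem, valid for arbitrary nets, showing that asymptotically central subsystems possess a vacuum.
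\end{abstract}

\section{Introduction}

Any theory of superselection sectors starts by deciding which representations of the observable net to admit. The requirement with the clearest physical meaning is that the Poincar\'e group be unitarily implemented with positive energy. The analysis of Doplicher, Haag and Roberts \cite{DHR} rests instead on a selection criterion, which asks that a representation be equivalent to the vacuum representation in the spacelike complement of each double cone. Its main conclusions concern sectors with finite statistics.

Both restrictions are present in the theory of subsystems of Conti, Doplicher and Roberts \cite{CDR}. They label the sectors of a net intermediate between an observable net and its field net by the irreducible representations of the corresponding subgroup of the gauge group, provided that infinite statistics does not occur. One would prefer to deduce localization and finite statistics from covariance. Buchholz and Fredenhagen \cite{BF} did so for representations describing a massive particle, with spacelike cones in place of double cones.

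Without a mass gap there is an obstacle, already present for free fields. A state of finite energy can contain infinitely many soft quanta, and such clouds give irreducible representations of positive energy that are disjoint from the Fock representation \cite{BHS}. If there are infinitely many species, a cloud can also involve infinitely many different charges.

This raises several questions. Can an irreducible representation containing such a cloud be Lorentz covariant? If not, how much of the Lorentz group can survive in it? Does covariance leave room for sectors of a subsystem other than those predicted by its gauge group?

We answer these questions for free field nets, with no restriction on masses, spins or the number of species, and the last one for their fixed--point nets under compact groups. These nets are the standard examples of the theory \cite{DHR69}, and every metrizable compact group occurs among them \cite{DP}. The classification of Carpi and Conti \cite{CC} explains why fixed--point nets are the natural subsystems to consider. We have not been able to decide whether Poincar\'e covariance excludes infinite statistics for an arbitrary interacting net. Our method uses a rotation among copies of the field, which is special to free theories.

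In Section 2 we work with arbitrary nets. We show that a sequence of Poincar\'e invariant subsystems whose elements become central must eventually possess a vacuum. It follows that a covariant sector of an infinite tensor product of nets, interacting or not, differs from a vacuum sector in only finitely many factors.

In Section 3 we adjoin $n-1$ copies of a free field in the vacuum representation and distribute the given state evenly over all $n$ copies. Each copy becomes central as $n\to\infty$, yet it would still receive a share of any infinite cloud. This yields the classification of the covariant factorial representations of free Bose fields. It also shows that an infinite cloud breaks the Lorentz group down to a subgroup that is relatively compact or preserves a set of at most two null directions.

For massive fields, the corresponding classification follows from the number operator criterion of \cite{DDR}. For zero mass, earlier work concerns particular families of representations: coherent representations \cite{Roe}, where covariance is a question about the $1$--cohomology of the Poincar\'e group \cite{BSW}, and the quasifree representations of \cite{KPR}. The breakdown of Lorentz symmetry in \cite{Bu} has a different source, namely Gauss' law. We know of no earlier result covering arbitrary representations. Playing a rotation among copies of a Gaussian system against the rigidity of a group is an idea due to Popa \cite{Po}, who used it to prove cocycle superrigidity in ergodic theory.

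In Section 4 we pass to fixed--point nets and prove our main result, Theorem 4.4. For these nets it gives the conclusion of \cite[Theorem 4.7]{CDR} for all covariant factorial representations. The hypothesis on infinite statistics is dropped, and the selection criterion is replaced by weak convergence to the vacuum along a single sequence of spacelike translations. The absence of sectors for the usual free fields was previously known under the selection criterion, see \cite{Dri}.

An appendix contains the three facts on operator algebras and the Lorentz group that are used in Section 2.

\section{Asymptotically Central Subsystems}

Throughout, Minkowski space has dimension $d\geq3$ and $\overline V_+$ is the closed forward light cone. By a {\it positive representation} we mean a continuous unitary representation of the covering group of the proper orthochronous Poincar\'e group with translation spectrum in $\overline V_+$. We write $\Lambda$ both for a Lorentz transformation and for a lift of it. A representation of a net is {\it covariant} if the Poincar\'e automorphisms $\alpha$ are implemented by a positive representation. Translations $x_k$ {\it tend to spacelike infinity} if $\Oc_1+x_k$ is eventually spacelike to $\Oc_2$, for all double cones $\Oc_1,\Oc_2$.

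Let $U$ be a positive representation and let $\Gamma$ be a unitary representation of a compact group $G$ commuting with $U$. The group $G$ may be trivial. We call a von Neumann algebra $\M$ on the same Hilbert space {\it primary} if it is normalized by $U$ and $\Gamma$ and the only $G$--invariant elements of its centre are the scalars. A primary algebra has its own energy--momentum.

\stmt{Lemma 2.1}{Let $\M$ be primary. There is a unique continuous representation $V$ of the translations by $G$--invariant unitaries of $\M$ such that ${\rm Ad}\,V(x)={\rm Ad}\,U(x)$ on $\M$ and
$$U(\Lambda)V(x)U(\Lambda)^*=V(\Lambda x).$$
Its spectrum lies in $\overline V_+$.}

\pf Choose a basis $b_1,\dots,b_d$ of future timelike vectors. Let $H_i\geq0$ be the operator affiliated with $\M$ that Lemma A.1 associates with the translations along $b_i$. It is invariant under $G$ and under all translations. In particular the $H_i$ commute with each other, so
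$$V_0\Big(\sum_it_ib_i\Big):=\prod_ie^{it_iH_i}$$
is a representation by $G$--invariant unitaries of $\M$ implementing the translations.

Since $\M$ is primary, any two such representations differ by a character. Hence
$$U(\Lambda)V_0(\Lambda^{-1}x)U(\Lambda)^*=e^{ic(\Lambda)\cdot x}V_0(x),$$
where $c$ is continuous and $c(\Lambda\Lambda')=c(\Lambda)+\Lambda c(\Lambda')$. By Lemma A.2, $c(\Lambda)=q-\Lambda q$ for some vector $q$. Then $V(x):=e^{iq\cdot x}V_0(x)$ has the required covariance. It is unique because no non--zero vector is Lorentz invariant.

The spectrum of $V$ is Lorentz invariant, and $p\cdot b_1$ is bounded below on it. But $p\cdot b_1$ is unbounded below on every Lorentz orbit outside $\overline V_+$. \qed

The projection onto the $V$--invariant vectors will be called the {\it vacuum projection} $e(\M)$. It is a $G$--invariant element of $\M$, and each unit vector in its range defines a translation invariant normal state of $\M$.

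Now suppose that we are given $U_n$, $\Gamma_n$ and a primary algebra $\M_n$ on a Hilbert space $\Hi_n$, for each $n$. Suppose too that every $\Hi_n$ contains a fixed Hilbert space $\Hi\neq0$ as a $U_n$--invariant subspace, on which $U_n$ restricts to a fixed representation $U$. Let $p_n$ be the projection onto $\Hi$. We say that the sequence $\M_n$ is {\it asymptotically central} if, whenever $X_n\in\M_n$ is a bounded sequence of $G$--invariant elements, all weak limit points of the compressions $p_nX_n|_\Hi$ are scalars.

\stmt{Theorem 2.2}{If the sequence $\M_n$ is asymptotically central, the compressions of $e(\M_n)$ to $\Hi$ converge weakly to $I$. In particular, $e(\M_n)\neq0$ for all large $n$.}

\pf Let $\mathbb B$ be the set of rays in $\overline V_+\setminus\{0\}$. This is the closed ball of velocities, and the Lorentz group acts on it continuously. For $\varphi\in C(\mathbb B)$, let $\tilde\varphi(p)$ be the value of $\varphi$ on the ray through $p$, and put $\tilde\varphi(0):=0$.

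Let $P_n$ be the generator of the translations that Lemma 2.1 assigns to $\M_n$. Then $\tilde\varphi(P_n)$ is a $G$--invariant element of $\M_n$ of norm at most $\|\varphi\|$. Along a fixed free ultrafilter, therefore,
$$\lim_n\ p_n\tilde\varphi(P_n)|_\Hi=\mu(\varphi)I$$
weakly, where $\mu$ is a finite positive measure on $\mathbb B$.

Conjugating $\tilde\varphi(P_n)$ by $U_n(\Lambda)$ replaces $\varphi$ by its Lorentz transform. It conjugates the compression by $U(\Lambda)$, and this does not change a scalar limit. Thus $\mu$ is Lorentz invariant, so $\mu=0$ by Lemma A.3. For $\varphi=1$ we have $\tilde\varphi(P_n)=I-e(\M_n)$. As the ultrafilter was arbitrary, the result follows. \qed

Here is a first application, which does not involve free fields.

\stmt{Theorem 2.3}{Let $\B_1,\B_2,\dots$ be mutually commuting local nets on $\Hi$, covariant under one positive representation and together generating a factor. Then there are an integer $k$ and a factorization $\Hi=\Hi'\otimes\Hi''$ with the following properties. The nets $\B_1,\dots,\B_k$ act on $\Hi'$, and the net generated by the remaining ones acts on $\Hi''$ in an irreducible vacuum representation.}

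\pf Let $\M_k$ be the von Neumann algebra generated by the $\B_j$ with $j>k$. The centre of $\M_k$ commutes with every $\B_j$, and so does $\bigcap_k\M_k$. Hence the $\M_k$ are factors with trivial intersection. They therefore form an asymptotically central sequence, with $\Hi_k=\Hi$ and $G$ trivial. By Theorem 2.2, $e:=e(\M_k)\neq0$ for some $k$.

Let $B$ be a polynomial in local elements of the $\B_j$, $j>k$. As $x$ tends to spacelike infinity, the weak limit points of $\alpha_x(B)$ lie in the centre of $\M_k$. Since $eBe=e\alpha_x(B)e$, it follows that $eBe\in\mathbb Ce$. Thus $e$ is a minimal projection and $\M_k$ is a type I factor. This gives the factorization, and $e$ determines the vacuum vector in $\Hi''$. \qed

\section{Representations of Free Field Nets}

We understand free fields in a wide sense, which includes generalized free fields and arbitrary multiplicities. Let $\h=\h_+\oplus\h_-$ be a separable Hilbert space with a positive representation $u$ on each summand. For each double cone let
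$$K(\Oc)=K_+(\Oc)\oplus K_-(\Oc)\subset\h$$
be a closed real subspace. We assume that these subspaces are isotonous and covariant and that their union $K=K_+\oplus K_-$ is dense in $\h$. Locality means that ${\rm Im}(f,f')=0$ for spacelike separated $f,f'\in K_+$ and that ${\rm Re}(g,g')=0$ for spacelike separated $g,g'\in K_-$.

On the Fock space, symmetric over $\h_+$ and antisymmetric over $\h_-$, we have Weyl operators $W(f)$, $f\in\h_+$, and selfadjoint Fermi fields $B(g)$, $g\in\h_-$. The $W(f)$ commute with the $B(g)$, and
$$W(f)W(f')=e^{-i{\rm Im}(f,f')}W(f+f'),\qquad \{B(g),B(g')\}=2{\rm Re}(g,g').$$
The vacuum vector $\Omega$ defines a state $\omega$ with $\omega(W(f))=e^{-\|f\|^2/2}$.

Let $\F_0$ be the $C^*$--algebra generated by the $W(f)$ and $B(g)$ with $f\in K_+$, $g\in K_-$. Its defining representation $\pi_0$ is irreducible. A representation $\pi$ of $\F_0$ is {\it regular} if $t\mapsto\pi(W(tf))$ is strongly continuous for each $f\in K_+$.

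The gauge group $G$ is a strongly compact group of unitaries on $\h$ commuting with $u$ and preserving each $K_\pm(\Oc)$. We require it to contain $\kappa:=I\oplus-I$. Its action on the fields is again denoted by $\alpha$. If $\h_-=0$, then $G$ may be trivial.

For the moment, fix a regular covariant representation $\pi$ of $\F_0$ on $\Hi$, with positive representation $U$. Suppose that $G$ is implemented by a representation $\Gamma$ commuting with $U$ and that $\pi(\F_0)''$ is primary.

We now distribute $\pi$ over $n\geq2$ copies of the field. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb R^n$ and put $v:=n^{-1/2}\sum_j\varepsilon_j$. For $w\in\mathbb R^n$, write $w^\perp$ for its component in the orthogonal complement $v^\perp$. Let $\Hi_n$ be the tensor product of $\Hi$ with the Fock space over $\h\otimes v^\perp$. We identify $\Hi$ with $\Hi\otimes\Omega$ and denote the projection onto it by $p_n$. The Poincar\'e group and $G$ act on both factors, giving a positive representation $U_n$ and a representation $\Gamma_n$ commuting with it. For $f\in K_+$ and $g\in K_-$, set
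\begin{align*}
W_n(f,w)&:=\pi\big(W((v\cdot w)f)\big)\otimes W(f\otimes w^\perp),\\
B_n(g,w)&:=(v\cdot w)\,\pi(B(g))\otimes I+\Gamma(\kappa)\otimes B(g\otimes w^\perp).
\end{align*}
These operators are covariant and satisfy the same commutation relations as $W(f\otimes w)$ and $B(g\otimes w)$. For $w=v$ they are the original fields.

Let $\M_{n,j}$ be the von Neumann algebra generated by the fields with $w=\varepsilon_j$, and let $\R_n$ be the algebra generated by all the $\M_{n,j}$. An even element of $\M_{n,j}$ commutes with $\M_{n,i}$ for $i\neq j$. This applies in particular to $G$--invariant elements, since $\kappa\in G$.

The algebra $\R_n$ contains $\pi(\F_0)\otimes I$ and the fields with $w\in v^\perp$. The even polynomials in the latter are weakly dense in the even operators on the second factor. It follows that
\begin{equation}
p_n\in\R_n,\qquad p_n\R_n|_\Hi=\pi(\F_0)'',\qquad \overline{\R_n\Hi}=\Hi_n.\label{corner}
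\end{equation}

\stmt{Lemma 3.1}{Each $\M_{n,j}$ is primary, and the sequence $\M_{n,1}$ is asymptotically central.}

\pf A $G$--invariant element $Z$ of the centre of $\M_{n,j}$ lies in the centre of $\R_n$. By (\ref{corner}), it leaves $\Hi$ invariant and restricts to a $G$--invariant central element of $\pi(\F_0)''$. This restriction is a scalar. Since $\Hi$ is cyclic, $Z$ is a scalar too.

Now let $X_n\in\M_{n,1}$ be bounded and $G$--invariant, and let $X$ be a weak limit point of the compressions. By (\ref{corner}), $X$ is a $G$--invariant element of $\pi(\F_0)''$, so it suffices to show that $X$ commutes with the fields. We have
$$\pi(W(f))\otimes I=\prod_{j=1}^nW_n(f/\sqrt n,\varepsilon_j).$$
The factors commute with each other, and those with $j\neq1$ commute with $X_n$. Thus conjugation by $\pi(W(f))\otimes I$ has the same effect on $X_n$ as conjugation by
$$Y_n:=W_n(f/\sqrt n,\varepsilon_1)=\pi(W(f/n))\otimes W\big(n^{-1/2}f\otimes\varepsilon_1^\perp\big).$$
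By regularity, and since $\|\varepsilon_1^\perp\|\leq1$, we have $\|Y_n\xi-\xi\|\to0$ for every $\xi\in\Hi$. Hence $\pi(W(f))^*X\pi(W(f))=X$. For the Fermi fields,
$$[\pi(B(g))\otimes I,X_n]=n^{-1/2}[B_n(g,\varepsilon_1),X_n],$$
and this tends to zero in norm. So $X$ commutes with $\pi(B(g))$ as well. \qed

By Theorem 2.2 we can fix $n$ such that $e(\M_{n,1})\neq0$. A permutation of the coordinates of $\mathbb R^n$ fixes $v$. It is therefore implemented by a unitary on the second factor of $\Hi_n$, which commutes with $U_n$ and $\Gamma_n$ and permutes the $\M_{n,j}$. Hence all the projections $e_j:=e(\M_{n,j})$ are non--zero. The central support of $e_j$ in $\M_{n,j}$ is $G$--invariant, so it equals $I$.

We claim that $e_1\cdots e_n\neq0$. Suppose that $\Psi\neq0$ lies in the range of $e_1\cdots e_{j-1}$. Since $e_j$ has central support $I$, there is a $C\in\M_{n,j}$ with $e_jC\Psi\neq0$. The projections $e_1,\dots,e_{j-1}$ are even and so commute with $e_jC$. Thus $e_jC\Psi$ lies in the range of $e_1\cdots e_j$, and the claim follows by induction.

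Let $\Phi$ be a unit vector in the range of $e_1\cdots e_n$, and let $V_j$ be the translations of $\M_{n,j}$ given by Lemma 2.1. Since $V_j(x)$ commutes with $\M_{n,i}$ for $i\neq j$, the product $V_1(x)\cdots V_n(x)$ implements the translations on all of $\R_n$. This product leaves $\Phi$ fixed, so the state of $\R_n$ defined by $\Phi$ is translation invariant. Restricting it to $\pi(\F_0)''\otimes I$, we obtain the following result.

\stmt{Theorem 3.2}{Let $\pi$ be a regular covariant representation of $\F_0$ in which $G$ is implemented by a representation commuting with $U$. If $\pi(\F_0)''$ is primary, then it has a translation invariant normal state.}

For Bose fields the argument also identifies this state. Given a real linear functional $\ell$ on $K_+$, let $\gamma_\ell$ be the automorphism $W(f)\mapsto e^{i\ell(f)}W(f)$ of $\F_0$.

\stmt{Theorem 3.3}{Let $\h_-=0$. The regular, covariant, factorial representations of $\F_0$ are precisely the multiples of the representations $\pi_0\circ\gamma_\ell$, where $\ell$ is Poincar\'e invariant.}

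\pf These representations clearly have the stated properties. Conversely, let $\pi$ have them, and apply the above with $G$ trivial. Let $\phi$ be the translation invariant normal state so obtained.

As $x$ tends to spacelike infinity, the weak limit points of $\pi(\alpha_x(W(f)))$ are central, hence scalars. Evaluating them in $\phi$, we find
$$\pi(\alpha_x(W(f)))\to\phi(W(f))I.$$
Thus $\phi$ is the only translation invariant normal state, and so it is Poincar\'e invariant. The same argument applies to Fock space.

Write $\phi(W(f))=h(f)e^{-\|f\|^2/2}$. For $f_1,\dots,f_n\in K_+$ put $f:=n^{-1/2}\sum_jf_j$. Then
$$\prod_jW_n(f_j,\varepsilon_j)=\pi(W(f))\otimes W\Big(\sum_jf_j\otimes\varepsilon_j^\perp\Big),$$
and the argument of the second factor has squared norm $\sum_j\|f_j\|^2-\|f\|^2$. The spacelike translates of this operator therefore converge weakly to the scalar
$$\theta(f_1,\dots,f_n):=h(f)\prod_je^{-\|f_j\|^2/2}.$$
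By translation invariance, $\theta(f_1,\dots,f_n)$ is the expectation value of the operator in $\Phi$.

On the other hand, $e_jW_n(f_j,\varepsilon_j)e_j$ is unchanged when $f_j$ is translated. Passing to the same limit gives
$$e_jW_n(f_j,\varepsilon_j)e_j=h(f_j/\sqrt n)\,e^{-\|f_j\|^2/2}\,e_j.$$
Computing the expectation value in $\Phi$ from this formula, we get
$$h\Big(\sum_jf_j/\sqrt n\Big)=\prod_jh(f_j/\sqrt n).$$
Since $n\geq2$ and $h(0)=1$, the function $h$ is multiplicative. As $h(-f)=\overline{h(f)}$, it is a character, and regularity gives $h=e^{i\ell}$ with $\ell$ real linear.

Thus $\phi=\omega\circ\gamma_\ell$, and $\ell$ is Poincar\'e invariant. This state is pure and is normal in the factorial representation $\pi$. Hence $\pi$ is a multiple of its GNS representation $\pi_0\circ\gamma_\ell$. \qed

For a tensor field in a locally normal representation, $\ell$ is a distribution. Being Poincar\'e invariant, it is a constant, Lorentz invariant solution of the field equations. So $\ell=0$ for massive fields and for the electromagnetic field in four dimensions, while for the massless scalar field $\gamma_\ell$ adds a constant. Theorem 3.3 does not itself assume local normality, and so it applies equally to regular representations of asymptotic fields.

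Neither of its two less obvious hypotheses can be omitted. In two dimensions the massless scalar field has a continuum of covariant sectors \cite{SW}. In four dimensions one obtains covariant, non--factorial representations by integrating over the Lorentz transforms of an infinite cloud \cite{BSW}.

We next ask what remains of Lorentz symmetry when the conclusion of Theorem 3.3 fails. For this we replace Lemma 2.1 by a theorem of Borchers and Buchholz \cite{BB}. Consider a factorial representation of a local net in which the translations are implemented with spectrum in $\overline V_+$. The theorem says that they can be implemented by a group inside the generated von Neumann algebra whose spectrum has a Lorentz invariant lower boundary $\{p\in\overline V_+:p^2=m^2\}$, $m\geq0$. This group is unique, since any two inner implementations differ by a shift of the spectrum.

\stmt{Theorem 3.4}{Let $\h_-=0$. Let $\pi$ be a regular factorial representation of $\F_0$ in which the translations are implemented with spectrum in $\overline V_+$. Let $L_\pi$ be the group of Lorentz transformations $\Lambda$ such that $\pi\circ\alpha_\Lambda$ is quasiequivalent to $\pi$. Then at least one of the following holds.
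\begin{description}
\item{a)} $\pi$ is a multiple of $\pi_0\circ\gamma_\ell$ for a translation invariant $\ell$.
\item{b)} $L_\pi$ is relatively compact or preserves a set of one or two null directions.
\end{description}}

\pf The proof of Lemma 3.1 makes no use of Lorentz transformations. Hence the $\M_{n,j}$ are factors generated by local nets, and the compressions of any bounded sequence $X_n\in\M_{n,1}$ have scalar limit points. Equip each $\M_{n,j}$ with the translations of Borchers and Buchholz, and define the measure $\mu$ as in the proof of Theorem 2.2.

If $\mu=0$, the vacuum projection of some $\M_{n,1}$ is non--zero. The proofs of Theorems 3.2 and 3.3 then give a).

Suppose that $\mu\neq0$, and let $\Lambda\in L_\pi$. Then $\alpha_\Lambda$ extends to a normal automorphism $\beta$ of $\pi(\F_0)''$. Here $\R_n$ is the tensor product of $\pi(\F_0)''$ with the algebra of all bounded operators on the second factor. Let $\beta_n$ be the tensor product of $\beta$ with the action of $\Lambda$ on that factor. It is an automorphism of $\R_n$ fixing $p_n$ and preserving $\M_{n,1}$.

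By uniqueness, the translations $V$ of $\M_{n,1}$ satisfy $\beta_n(V(x))=V(\Lambda x)$. So $\beta$ maps the compression of $\tilde\varphi(P_n)$ to the corresponding compression for the Lorentz transform of $\varphi$. Since $\beta$ is normal and fixes scalars, $\mu$ is invariant under $L_\pi$. Now b) follows from Lemma A.3. \qed

\section{Sector Structure of Fixed--Point Nets}

Let $\F(\Oc)$ be the von Neumann algebra on Fock space generated by the fields with arguments in $K(\Oc)$, and put
$$\A(\Oc):=\F(\Oc)^G.$$
We write $\F$ and $\A$ for the quasilocal $C^*$--algebras, and $m:\F\to\A$ for the locally normal conditional expectation given by averaging over $G$.

We recall the structure of the Fock representation \cite{DHR69}. The weak closure of $\pi_0(\A)$ is the commutant of the gauge group, and
$$\pi_0|_\A=\bigoplus_{\lambda\in\hat G}(\dim\lambda)\,\pi_\lambda,$$
where the $\pi_\lambda$ are irreducible, covariant and mutually inequivalent. Suppose that $\F$ satisfies twisted duality and that $\Omega$ is cyclic for the local algebras, as is the case for the usual free fields. Then $\pi_\lambda$ satisfies the selection criterion and has statistical dimension $\dim\lambda$, see \cite{DHR69,DR}. We need these two assumptions only for this interpretation of the $\pi_\lambda$.

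A representation $\pi$ of $\A$ will be said to {\it approach the vacuum} if there is a sequence $x_k$ tending to spacelike infinity such that
$$\pi(\alpha_{x_k}(A))\to\omega(A)I\quad\text{weakly},\qquad A\in\A.$$
The condition serves to single out $\omega$ among the vacua $\omega\circ\gamma_\ell$. A representation satisfying the selection criterion is locally normal and approaches the vacuum. So does one that is equivalent to the vacuum representation in the complement of spacelike cones.

Fix a locally normal, covariant, factorial representation $\pi$ of $\A$ on $\Hi_\pi$ that approaches the vacuum, and let $U_\pi$ be its positive representation. In the absence of the selection criterion, we cannot extend $\pi$ to $\F$ by the cocycle method of \cite{CDR}. We use induction instead. Let $\Hi$ be the Hausdorff completion of $\bigcup_\Oc\F(\Oc)\otimes\Hi_\pi$ for the scalar product
$$(F\otimes\xi,F'\otimes\xi'):=(\xi,\pi(m(F^*F'))\xi').$$
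Left multiplication defines a locally normal representation $\hat\pi$ of $\F$ on $\Hi$. For $g$ in the covering of the Poincar\'e group and $\gamma\in G$, put
$$U(g)(F\otimes\xi):=\alpha_g(F)\otimes U_\pi(g)\xi,\qquad \Gamma(\gamma)(F\otimes\xi):=\alpha_\gamma(F)\otimes\xi.$$
These are commuting unitary representations implementing $\alpha$, and they are continuous by local normality.

The space of $G$--invariant vectors is $I\otimes\Hi_\pi$, which we identify with $\Hi_\pi$. It is cyclic for $\hat\pi$, and the compression of $\hat\pi(F)$ to it is $\pi(m(F))$. Note that we do not yet know that $U$ has positive energy.

\stmt{Lemma 4.1}{The $G$--invariant elements of the centre of $\hat\pi(\F)''$ are scalars.}

\pf Such an element leaves $\Hi_\pi$ invariant and restricts to an element of the centre of $\pi(\A)''$. The restriction is a scalar, and $\Hi_\pi$ is cyclic. \qed

\stmt{Lemma 4.2}{For every $F\in\F$, $\hat\pi(\alpha_{x_k}(F))\to\omega(F)I$ weakly.}

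\pf Let $F_\infty$ be the weak limit along a free ultrafilter. The map $F\mapsto F_\infty$ is positive and unital. If $F$ is odd, then $F_\infty$ anticommutes with all odd local operators and hence with $F_\infty^*$, so $F_\infty=0$. If $F$ is even, $F_\infty$ commutes with all local operators. In either case $F_\infty$ lies in the centre of $\hat\pi(\F)''$.

For a unit vector $\xi\in\Hi_\pi$ we have
$$(\xi,F_\infty\xi)=\omega(m(F))=\omega(F).$$
If $Z$ is central and $0\leq Z\leq I$, then $F\mapsto(\xi,ZF_\infty\xi)$ is a positive functional dominated by the pure state $\omega$. It therefore equals $(\xi,Z\xi)\,\omega$. By linearity,
$$\big(\xi,Z(F_\infty-\omega(F))\xi\big)=0$$
for every central $Z$. Taking $Z=(F_\infty-\omega(F))^*$ gives $F_\infty\xi=\omega(F)\xi$. Since $\Hi_\pi$ is cyclic, $F_\infty=\omega(F)I$, whichever ultrafilter was chosen. \qed

The next lemma uses a familiar device from \cite{DHR}: a charge can be compensated by an opposite charge placed far away.

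\stmt{Lemma 4.3}{The representation $U$ is positive.}

\pf The isotypic subspaces of $\Gamma$ reduce $U$. Suppose that on the subspace of type $\lambda$ the spectrum is not contained in $\overline V_+$. By Lorentz invariance, the energy is then unbounded below on that subspace.

By the construction of $\Hi$, some $\F(\Oc)$ contains a non--zero multiplet of type $\lambda$. Its adjoints form a multiplet of the conjugate type. These operators do not annihilate $\Omega$, since $\Omega$ is separating for $\F(\Oc)$ by the Reeh--Schlieder argument. Smear them in time with a suitable test function whose Fourier transform has compact support. We obtain a multiplet $F_1,\dots,F_r\in\F$ of the conjugate type, with energy transfer bounded by some $E$ and with $F_i\Omega\neq0$. By Schur's lemma,
$$\omega(F_i^*F_j)=c\,\delta_{ij},\qquad c>0.$$

Now pick a non--zero multiplet $\eta_1,\dots,\eta_r\in\Hi$ of type $\lambda$ with energy spectrum below $-E-1$. Choose its basis so that
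$$\zeta_k:=\sum_i\hat\pi(\alpha_{x_k}(F_i))\eta_i$$
is $G$--invariant. Then $\zeta_k$ lies in $\Hi_\pi$ and has energy spectrum below $-1$, so $\zeta_k=0$. But by Lemma 4.2,
$$\|\zeta_k\|^2=\sum_{i,j}\big(\eta_i,\hat\pi(\alpha_{x_k}(F_i^*F_j))\eta_j\big)\to c\sum_i\|\eta_i\|^2>0,$$
a contradiction. \qed

We can now prove the main result.

\stmt{Theorem 4.4}{Let $\A$ be the fixed--point net of a free field net under a compact gauge group $G$, in spacetime dimension $d\geq3$. Every locally normal, factorial representation of $\A$ that is Poincar\'e covariant with positive energy and approaches the vacuum is a multiple of $\pi_\lambda$, for a unique $\lambda\in\hat G$.}

\pf By local normality, $\hat\pi$ is regular on $\F_0$ and $\hat\pi(\F_0)''=\hat\pi(\F)''$. By Lemmas 4.1 and 4.3, this algebra is primary. Theorem 3.2 provides a translation invariant normal state $\phi$ of it, and Lemma 4.2 gives
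$$\phi(\hat\pi(F))=\lim_k\phi\big(\hat\pi(\alpha_{x_k}(F))\big)=\omega(F),\qquad F\in\F.$$
Since $\omega$ is pure, $\hat\pi$ contains $\pi_0$.

The largest subrepresentation of $\hat\pi$ that is a multiple of $\pi_0$ corresponds to a non--zero central projection. This projection is $G$--invariant, because $G$ is implemented in $\pi_0$, so it equals $I$. Hence $\hat\pi$ is a multiple of $\pi_0$, and $\pi$ is contained in a multiple of $\pi_0|_\A$. Being factorial, $\pi$ is a multiple of exactly one $\pi_\lambda$. \qed

Any closed subgroup $L$ of $G$ containing $\kappa$ is itself an admissible gauge group. We therefore have the following form of \cite[Theorem 4.7]{CDR}.

\stmt{Corollary 4.5}{Suppose that the free field net $\F$ satisfies twisted duality and that $\Omega$ is cyclic for its local algebras. Let $L\subset G$ be a closed subgroup containing $\kappa$, and let $\B=\F^L$ be the corresponding intermediate net. For an irreducible covariant representation of $\B$, the following conditions are equivalent.
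\begin{description}
\item{a)} It is locally normal and approaches the vacuum.
\item{b)} It satisfies the selection criterion.
\item{c)} It satisfies the selection criterion and has finite statistics.
\item{d)} It is contained in the Fock representation.
\end{description}
The equivalence classes of such representations are labelled by $\hat L$.}

\pf We have recalled that d) implies c), and that the classes in d) are labelled by $\hat L$. Clearly c) implies b) and b) implies a). Theorem 4.4 shows that a) implies d). \qed

\section{Appendix}

The results gathered here make no reference to nets. The first is the theorem of Borchers and Arveson, in the form given in \cite[Theorem 3.2.46]{BR}.

\stmt{Lemma A.1}{Let $H\geq0$, and suppose that $\tau_t:={\rm Ad}\,e^{itH}$ leaves a von Neumann algebra $\M$ stable. Then $\tau_t={\rm Ad}\,e^{itH_0}$ on $\M$, where $H_0\geq0$ is affiliated with $\M$. One may take as the spectral projection of $H_0$ for $[t,\infty)$ the projection onto
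$$\bigcap_{s<t}\ \overline{\M^\tau([s,\infty))\Hi},$$
where $\M^\tau(\cdot)$ denotes the Arveson spectral subspaces.}

The formula shows that $H_0$ is fixed by every unitary that normalizes $\M$ and whose adjoint action on $\M$ commutes with $\tau$.

\stmt{Lemma A.2}{Let $c$ be a continuous map from the covering of the Lorentz group to $\mathbb R^d$, $d\geq3$, satisfying $c(\Lambda\Lambda')=c(\Lambda)+\Lambda c(\Lambda')$. Then $c(\Lambda)=q-\Lambda q$ for some $q\in\mathbb R^d$.}

\pf The map $\Lambda\mapsto(c(\Lambda),\Lambda)$ is a continuous homomorphism of Lie groups, so $c$ is smooth. Its derivative is a $1$--cocycle of the semisimple Lie algebra $\mathfrak{so}(1,d-1)$, hence a coboundary by Whitehead's lemma. The result follows because the group is connected. \qed

The last lemma is a special case of a well known argument of Furstenberg \cite{Fu}. The boundary of the velocity ball $\mathbb B$ is the sphere of null directions.

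\stmt{Lemma A.3}{Let $\mu\neq0$ be a finite positive measure on $\mathbb B$, invariant under a subgroup of the Lorentz group that is not relatively compact. Then the support of $\mu$ consists of one or two null directions. In particular, for $d\geq3$ no such measure is invariant under the whole Lorentz group.}

\pf Take a sequence $\Lambda_k$ in the subgroup leaving every compact set. Write $\Lambda_k=R_kA_kR_k'$, where $R_k$ and $R_k'$ are rotations and $A_k$ is a boost along the first axis with rapidity tending to $+\infty$. Passing to a subsequence, we may suppose that $R_k$ and $R_k'$ converge.

The $A_k$ converge to one null direction, uniformly on compact sets that avoid the opposite one. Hence there are null directions $a$ and $b$ such that $\Lambda_k\beta\to a$ for every $\beta\in\mathbb B\setminus\{b\}$. We may also suppose that $\Lambda_kb$ converges to a null direction $a'$. Invariance and dominated convergence then give
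$$\mu=\mu(\mathbb B\setminus\{b\})\,\delta_a+\mu(\{b\})\,\delta_{a'}.$$
For $d\geq3$, no non--empty finite set of null directions is invariant under all rotations. \qed

\end{document}
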